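# Utility Transferability in Dyadic Network Formation Models with Fixed Effects: Efficient Estimation and a Semiparametric Test

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study network formation with individual fixed effects when utility may not be transferable. First, we consider the non-transferable utility model with asymmetric regressors and normal errors of unknown correlation. If the fixed effects vary given the covariates, a rank condition is necessary and sufficient for identification. The bias-corrected maximum likelihood estimator is then asymptotically normal and efficient. Second, we construct a test of transferable utility that allows for fixed effects and an unknown error distribution, a problem left open by Marshall (2026). The test has correct asymptotic size and detects local alternatives at the optimal rate $N^{-1/2}$, where $N$ is the number of dyads. With normal errors it is consistent against every degree of imperfect transferability, apart from one configuration that no test can detect. All results concern dense networks with bounded characteristics.

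## 1 Introduction

When two people are linked, did both of them want the link, or was one of them compensated for it? And can we tell when some people are more sociable than others for reasons that we do not observe? Suppose that a village contains many links between rich and poor households. The poor may be paying for access to the rich, or both sides may value these links. The two explanations give different forecasts of how the network responds to a policy, so we would like the data to choose between them.

We begin with the two competing models. There are $n$ individuals and $N=\binom n2$ dyads. Individual $i$ has observed characteristics $X_i$ and an unobserved fixed effect $A_i$, and we write $Z_i=(X_i,A_i)$. The value to $i$ of a link with $j$ is
$$U_{ij}=u_{ij}-\varepsilon_{ij},\qquad u_{ij}=W_{ij}'\beta+A_i,\qquad W_{ij}=w(X_i,X_j)\in\mathbb R^k .$$
We normalize $w(x,x)=0$. This loses nothing, because $w(X_i,X_i)'\beta$ can be moved into $A_i$. Constants and own characteristics are thereby absorbed and dropped, and a partner characteristic enters as $X_j-X_i$.

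### 1.1 Transferable Utility (TU) Model

With transfers, a link forms when $U_{ij}+U_{ji}\ge0$. Let $F$ be the distribution function of $\nu_{ij}=\varepsilon_{ij}+\varepsilon_{ji}$, and let $V_{ij}$ collect a maximal linearly independent set of coordinates of $W_{ij}+W_{ji}$. The link probability is
$$p_{ij}=F(z_{ij}),\qquad z_{ij}=u_{ij}+u_{ji}=V_{ij}'\gamma+A_i+A_j. \tag{1}$$

### 1.2 Non-Transferable Utility (NTU) Model

Without transfers, a link forms when $U_{ij}\ge0$ and $U_{ji}\ge0$. If the errors are standard bivariate normal with correlation $\rho\in(-1,1)$, the link probability is
$$p_{ij}(\theta,A)=\Phi_2^\rho(W_{ij}'\beta+A_i,\;W_{ji}'\beta+A_j),\qquad\theta=(\beta,\rho), \tag{2}$$
where $\Phi_2^\rho$ is the bivariate normal distribution function.

### 1.3 Contribution

The closest paper is Marshall (2026). For the model without fixed effects, he proves asymptotic normality of the NTU maximum likelihood estimator (NTU-MLE) and the validity of a sup-LM test of TU under normal errors. He closes by asking for a test that allows for fixed effects in a semiparametric setting.

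Three papers treat NTU with fixed effects. Gao, Li and Xu (2023) obtain a consistent semiparametric estimator, without a limit distribution. Chen and Wu (2026) obtain inference from five-node moment restrictions, under independent logistic errors. Li, Shi and Zheng (2026) obtain an efficient one-step estimator for a known link function and symmetric regressors; their paper supersedes an analysis of the MLE by Shi and Chen (2016). Table 1 compares these results with ours.

**Table 1: Comparison with Closely Related Papers**

| Paper | Fixed effects | Inference | Asymmetric regressors | Unknown error dependence | Test of TU |
|---|:-:|:-:|:-:|:-:|:-:|
| Gao, Li and Xu | ✓ | ✗ | ✓ | ✓ | ✗ |
| Chen and Wu | ✓ | ✓ | ✓ | ✗ | ✗ |
| Li, Shi and Zheng | ✓ | ✓ | ✗ | ✗ | ✗ |
| Marshall | ✗ | ✓ | ✓ | ✓ | normal errors |
| This paper | ✓ | ✓ | ✓ | ✓ | unknown distribution |

Our first contribution, in Section 2, is an estimator with all of the first four features. We characterize identification (Proposition 1), prove consistency despite the non-concave likelihood (Theorem 1), and obtain efficient inference (Theorem 2). The bias correction follows the tradition of Fernández-Val and Weidner (2016) and Graham (2017), who work with concave likelihoods. Its trace form goes back to Box (1971).

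Our second contribution, in Section 3, is the semiparametric test. We establish its size (Theorem 3), local power (Theorem 4) and consistency (Theorem 5). The main observation is that (1) is linear in $(F^{-1},\gamma,A)$, so that the stability of the null model becomes a question about the angle between two subspaces.

Dzemski (2019) and Hughes (2022) give specification tests with estimated fixed effects and a known link function, and Ding (2026) tests parametric dyadic models. Gao (2020) and Candelaria (2020) study the TU model with unknown $F$. We know of no earlier test of TU with fixed effects, whether or not $F$ is known.

We require bounded characteristics, and hence dense networks. In this respect we are less general than Marshall, who allows unbounded regressors, and than Chen and Wu, who allow sparsity. Section 4 concludes, and the Appendix contains all proofs.

## 2 Properties of the NTU-MLE with Fixed Effects

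In this section the data follow (2) with parameter $\theta_0$. The first assumption is maintained throughout the paper.

**Assumption I1 (Sampling).** The $Z_i$ are i.i.d. with compact support. The function $w$ is continuous and $w(x,x)=0$. The pairs $(\varepsilon_{ij},\varepsilon_{ji})$ are exchangeable, i.i.d. across dyads, and independent of the $Z_i$.

Dependence between $A_i$ and $X_i$ is allowed. For an array $\tilde p$ of link probabilities, the log-likelihood is
$$\ell(\tilde p)=\sum_{i<j}\big[Y_{ij}\log\tilde p_{ij}+(1-Y_{ij})\log(1-\tilde p_{ij})\big].$$
We write $\omega_{ij}=1/[p_{ij}(1-p_{ij})]$, and $\partial_i$ for the derivative with respect to $i$'s fixed effect.

### 2.1 Identification

Call the model *identified* if the following holds. Whenever the pairs $(Z_i,\tilde A_i)$ are i.i.d., $\tilde A_i$ is bounded, and $p_{12}(\tilde\theta,\tilde A)=p_{12}(\theta_0,A)$ almost surely, we have $\tilde\theta=\theta_0$ and $\tilde A_i=A_i$ almost surely.

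Say that the *information is nonsingular* if, for $t\in\mathbb R^{k+1}$ and square-integrable $f$,
$$Q(t,f):=\mathbb E\Big[\omega_{12}\big(t'\nabla_\theta p_{12}+f(Z_1)\partial_1p_{12}+f(Z_2)\partial_2p_{12}\big)^2\Big]$$
vanishes only at $(t,f)=0$.

**Assumption I2 (Heterogeneity).** $\mathrm{Var}[A_i\mid X_i]>0$ almost surely.

**Proposition 1 (Identification).** *Under I1–I2, the following are equivalent: (i) the model is identified; (ii) the information is nonsingular; (iii) $\mathbb E[W_{12}W_{12}']$ is nonsingular.*

*Proof.* See Appendix.

Two values of $A_i$ for each value of $X_i$ are enough. The result covers a partner characteristic $X_j-X_i$, which violates Marshall's non-cancellation condition. Some heterogeneity is needed: with no regressors and constant $A_i$, a single probability cannot determine both $A_i$ and $\rho$.

### 2.2 Consistency

The NTU-MLE $(\hat\theta,\hat A)$ is any global maximizer of $\ell(p(\theta,a))$ over $\Theta\times[-\bar A,\bar A]^n$.

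**Assumption C1 (Parameter Space).** $\Theta\subset\mathbb R^k\times(-1,1)$ is compact with $\theta_0$ in its interior, and the support of $A_i$ lies in $(-\bar A,\bar A)$.

**Assumption C2 (Identification).** Statements (i) and (ii) of Proposition 1 hold.

Under I2, C2 is just the rank condition (iii).

**Theorem 1 (Consistency).** *Under I1 and C1–C2, for some constant $C$,*
$$|\hat\theta-\theta_0|+\max_i|\hat A_i-A_i|=O_P\big(n^{-1/2}\log^Cn\big).$$

*Proof.* See Appendix.

### 2.3 Asymptotic Normality

Hats denote evaluation at $(\hat\theta,\hat A)$. Regress $\nabla_\theta\hat p_{ij}$ on the $n$ variables $\partial_1\hat p_{ij},\dots,\partial_n\hat p_{ij}$ with weights $\hat\omega_{ij}$, and let $\hat r_{ij}$ be the residual. Define
$$\hat J=\frac1N\sum_{i<j}\hat\omega_{ij}\hat r_{ij}\hat r_{ij}',\qquad
\hat B=\frac12\sum_{i=1}^n\frac{\sum_{j\ne i}\hat\omega_{ij}\hat r_{ij}\,\partial_i^2\hat p_{ij}}{\sum_{j\ne i}\hat\omega_{ij}(\partial_i\hat p_{ij})^2}, \tag{3}$$
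and define the matrix $J$ by $t'Jt=\inf_fQ(t,f)$.

**Theorem 2 (Asymptotic Normality).** *Under I1 and C1–C2, $J$ is positive definite and:*

*(i) $\sqrt N\big(\hat\theta+N^{-1}\hat J^{-1}\hat B-\theta_0\big)\xrightarrow{d}\mathcal N(0,J^{-1})$;*

*(ii) $\hat J\xrightarrow{p}J$.*

*Proof.* See Appendix.

The matrix $NJ$ is, to first order, the information for $\theta$ after the fixed effects are partialled out. So $J^{-1}$ is the Cramér–Rao bound.

## 3 Testing for Utility Transferability

Following Marshall, we nest both models in the imperfectly transferable utility (ITU) model. For $\tau\in[0,1]$, a link forms when $U_{ij}+\tau U_{ji}\ge0$ and $\tau U_{ij}+U_{ji}\ge0$. Put $d_{ij}=u_{ij}-u_{ji}$ and $\eta_{ij}=\varepsilon_{ij}-\varepsilon_{ji}$. Then
$$Y_{ij}=\mathbb 1\big[\nu_{ij}\le z_{ij}-\kappa\,|d_{ij}-\eta_{ij}|\big],\qquad\kappa=\frac{1-\tau}{1+\tau}. \tag{4}$$
We test the null $\tau=1$, which is (1). In the *semiparametric version* of the test, $F$ is unknown. In the *probit version*, $\nu_{ij}$ is normal, and we rescale utilities so that $F=\Phi$.

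### 3.1 sup-LM Test

**Estimation under the null.** Let $L\to\infty$ with $L=O(\log n)$, and let $K$ be a polynomial degree. Call an array $(\tilde p_{ij})_{i\le j}$ with entries in $[1/L,1-1/L]$ *admissible* if
$$H(\tilde p_{ij})=V_{ij}'\tilde\gamma+a_i+a_j\qquad(i\le j) \tag{5}$$
for some $\tilde\gamma$, $a$ and $H$. In the probit version, $H=\Phi^{-1}$. In the semiparametric version, $H$ may be any polynomial of degree at most $K$ with $1/L\le H'\le L$ on $[\min\tilde p,\max\tilde p]$.

Let $\hat p$ maximize $\ell$ over admissible arrays, with representation $\hat H(\hat p_{ij})=\hat z_{ij}$. Put $\hat F=\hat H^{-1}$, $\partial_i\hat p_{ij}=\hat F'(\hat z_{ij})$ and $\partial_i^2\hat p_{ij}=\hat F''(\hat z_{ij})$. The diagonal entry $\hat\pi_i=\hat p_{ii}$ estimates $\pi_i=F(2A_i)$. This measures $i$'s fixed effect in a way that does not depend on the location or scale of $H$.

**Directions.** The researcher chooses functions $m_t(X_i,\pi_i,X_j,\pi_j,p_{ij})$, indexed by $t$ in a compact Euclidean set $\mathcal T$. Two choices are natural, and they can be combined.

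The *directed family* consists of Marshall's scores, with the fixed effects added:
$$m_{c,\zeta}=-\phi(\Phi^{-1}(p_{ij}))\;g\Big(c,\ \tfrac12\big[\Phi^{-1}(\pi_i)-\Phi^{-1}(\pi_j)\big]+(W_{ij}-W_{ji})'\zeta\Big).$$
Here $c>0$ and $g(c,d)=\mathbb E|d-c\xi/\sqrt2|$ for standard normal $\xi$. We search over $\zeta$ as well as $c$, because the coefficients on partner characteristics are not identified under the null.

The *omnibus family*, in the spirit of Bierens (1990), is
$$m_t=\pm\big[\exp(t_1'\Xi_i+t_2'\Xi_j)+\exp(t_2'\Xi_i+t_1'\Xi_j)\big],\qquad\Xi_i=(X_i',\pi_i)',\quad|t_1|,|t_2|\le1 .$$

**The statistic.** Let $\hat m_{ij}(t)$ be the estimated direction. Regress it, with weights $\hat\omega_{ij}$, on $\hat F'(\hat z_{ij})$ times each of the following: the $n$ individual dummies, $V_{ij}$, and (in the semiparametric version) $\hat p_{ij},\dots,\hat p_{ij}^K$. Let $\hat r_{ij}(t)$ be the residual, and let $\hat B(t)$ be as in (3). Fix any $\sigma_0>0$ and define
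$$T_N(t)=\frac{\sum_{i<j}\hat\omega_{ij}(Y_{ij}-\hat p_{ij})\hat m_{ij}(t)+\hat B(t)}{\sqrt N\max\{\hat\sigma(t),\sigma_0\}},\qquad\hat\sigma(t)^2=\frac1N\sum_{i<j}\hat\omega_{ij}\hat r_{ij}(t)^2 .$$

We take a supremum as in Davies (1977) and use multipliers as in Hansen (1996). Obtain $T_N^*(t)$ by replacing the numerator with $\sum_{i<j}\xi_{ij}\hat\omega_{ij}^{1/2}\hat r_{ij}(t)$, where the $\xi_{ij}$ are independent standard normals. Let $c^*_{1-\alpha}$ be the $(1-\alpha)$-quantile of $\sup_tT_N^*(t)$ given the data. The test rejects if
$$\sup_{t\in\mathcal T}T_N(t)>c^*_{1-\alpha}\qquad\text{or}\qquad\|Y-\hat p\|>n^{3/4}. \tag{6}$$
Here $\|Y-\hat p\|$ is the operator norm of the residual matrix with zero diagonal, a device also used by Lei (2016). The second condition enhances power in the sense of Fan, Liao and Yao (2015): it is negligible under the null and matters only for distant alternatives.

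### 3.2 Size

Let $\mathcal S$ be the set of directions that the null model can imitate:
$$\mathcal S=\Big\{F'(z_{12})\big[V_{12}'b+f(Z_1)+f(Z_2)+h(z_{12})\big]\Big\},$$
where $f$ and $h$ are square integrable, and $h=0$ in the probit version.

**Assumption T1 (TU Model).** The data follow (1), and $F$ has a positive continuous density on a neighborhood of the support of $z_{12}$.

**Assumption T2 (Directions).** Each $m_t$ is continuous and symmetric in the two individuals. Uniformly on compact subsets of its domain, it is Lipschitz in $t$ and has three bounded derivatives in $(\pi_i,\pi_j,p_{ij})$. At least one $m_t$ lies outside $\mathcal S$.

The next two assumptions are needed for size only in the semiparametric version.

**Assumption T3 (Continuous Heterogeneity).** (a) Given $X_i=x$, $A_i$ has a density that is positive and continuous on an open interval $I_x$, zero elsewhere, and bounded uniformly in $x$. (b) The support of $z_{12}$ is an interval. For some $c,q>0$, the density of $z_{12}$ at distance $s$ from the nearer endpoint is at least $cs^q$.

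**Assumption T4 (Sieve).** $K\le n^{\epsilon_0}$, where $\epsilon_0>0$ is a small constant that depends only on $q$. There are polynomials $H_n$ of degree at most $K$ with $|H_n-H_0|+|H_n'-H_0'|\le n^{-2}$ on the support of $p_{12}$, where $H_0=F^{-1}$.

Assumption T4 holds with $K=\lceil\log^2n\rceil$ for every analytic $F$. By Jackson's theorem, it also holds with $K=\lfloor n^{\epsilon_0}\rfloor$ if $F$ has $s>1+2/\epsilon_0$ continuous derivatives. We do not compute $\epsilon_0$. Under T3(a), the omnibus family satisfies T2 automatically, as we show in the proof of Theorem 4.

**Theorem 3 (Size).** *Assume I1 and T1–T2, and in the semiparametric version also T3–T4. For every $\alpha\in(0,1/2)$, the rejection probability of the test (6) converges to $\alpha$.*

*Proof.* See Appendix.

### 3.3 Power

Consider first the local alternatives
$$p_{ij}=F(z_{ij})+\mu N^{-1/2}m^*(Z_i,Z_j)+o(N^{-1/2}), \tag{7}$$
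where $\mu>0$, $m^*$ is continuous and symmetric, and the remainder is uniform.

Model (4) with $\kappa=\mu/\sqrt N$ has this form if $\mathbb E|\eta|<\infty$ and the conditional densities $f_\nu(\cdot\mid\eta)$ are uniformly bounded and equicontinuous. In that case $m^*=-\mathbb E[f_\nu(z\mid\eta)\,|d-\eta|]$. With normal errors, $m^*=-\phi(z)g(c,d)$ for $c^2=2(1-\rho)/(1+\rho)$.

Let $r^*_{ij}$ be the residual of $m^*$ in the regression of Section 3.1, run at the null values. Put $\sigma_n^{*2}=N^{-1}\sum_{i<j}\omega_{ij}r_{ij}^{*2}$. Probabilities in the next theorem are conditional on the $Z_i$.

**Theorem 4 (Local Power).** *Let the null model and the directions satisfy the assumptions of Theorem 3, and let $m^*\notin\mathcal S$. Then $\sigma_n^*$ is bounded away from $0$ and $\infty$, and the following hold almost surely.*

*(i) There is a sequence of TU models along which (6) has asymptotic size $\alpha$, and such that every test with asymptotic level $\alpha$ along it has power at most $\Phi(\mu\sigma_n^*+\Phi^{-1}(\alpha))+o(1)$ against (7).*

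*(ii) The test (6) with the single direction $m^*$ attains this bound.*

*(iii) If the directions include $m^*$ or the omnibus family, then the lower limit of the power tends to one as $\mu\to\infty$.*

*(iv) With normal errors and T3(a), the direction $-\phi(z)g(c,d)$ lies outside $\mathcal S$ for every $\rho\in(-1,1)$.*

*Proof.* See Appendix.

Thus $N^{-1/2}$ is the best possible detection rate, and not knowing the fixed effects or $F$ does not slow it down. The omnibus test achieves this rate without a search set for $\rho$.

Finally, consider fixed alternatives. For any error distribution, the ITU link probability is $\Psi(u_{ij},u_{ji})$ for a symmetric function $\Psi$. Subscripts on $\Psi$ denote partial derivatives. Define
$$\mathcal C(u,v)=\partial_u\partial_v\log(\Psi_1/\Psi_2).$$
This is the classical obstruction to an additive representation (Blaschke and Bol, 1938). It vanishes under TU, whatever $F$ is.

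**Theorem 5 (Consistency of the Test).** *Assume I1 and T3(a), and let $w$ be Lipschitz.*

*(i) Suppose that $\Psi:\mathbb R^2\to(0,1)$ is infinitely differentiable with $\Psi_1,\Psi_2>0$, and that $\mathcal C(u_{12},u_{21})\neq0$ with positive probability. Then both versions of the test reject with probability tending to one.*

*(ii) With normal errors, this conclusion holds for every $\tau\in[0,1)$ and $\rho\in(-1,1)$, with one exception: the semiparametric version when $\tau=\rho=0$ and $W_{12}'\beta=0$ almost surely. In that case the network has exactly the distribution of a TU network.*

*Proof.* See Appendix.

## 4 Conclusion

Fixed effects do not prevent efficient likelihood inference in the NTU model with asymmetric regressors and correlated errors. Nor do they prevent a test of transferability at the parametric rate, even when the error distribution is unknown.

Several problems remain. We do not treat sparse networks, or inference on $\beta$ under NTU with an unknown error distribution. Our estimators are global maximizers, and outside the probit version we give no algorithm that is guaranteed to find them. The results are asymptotic, and we have not examined their accuracy in small networks.

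## References

- Bierens, H. (1990). A consistent conditional moment test of functional form. *Econometrica* 58.
- Blaschke, W. and G. Bol (1938). *Geometrie der Gewebe*. Springer.
- Box, M. (1971). Bias in nonlinear estimation. *JRSS B* 33.
- Breiman, L. and J. Friedman (1985). Estimating optimal transformations for multiple regression and correlation. *JASA* 80.
- Candelaria, L. (2020). A semiparametric network formation model with unobserved linear heterogeneity. arXiv:2007.05403.
- Chen, H. and Z. Wu (2026). Moment restrictions for dyadic network formation models with nontransferable utility. arXiv:2609.12545.
- Davies, R. (1977). Hypothesis testing when a nuisance parameter is present only under the alternative. *Biometrika* 64.
- Ding, W. (2026). Testing conditional moment restrictions in networks. arXiv:2611.11183.
- Dzemski, A. (2019). An empirical model of dyadic link formation in a network with unobserved heterogeneity. *Review of Economics and Statistics* 101.
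- Fan, J., Y. Liao and J. Yao (2015). Power enhancement in high-dimensional cross-sectional tests. *Econometrica* 83.
- Fernández-Val, I. and M. Weidner (2016). Individual and time effects in nonlinear panel models with large N, T. *Journal of Econometrics* 192.
- Gao, W. (2020). Nonparametric identification in index models of link formation. *Journal of Econometrics* 215.
- Gao, W., M. Li and S. Xu (2023). Logical differencing in dyadic network formation models with nontransferable utilities. *Journal of Econometrics* 235.
- Graham, B. (2017). An econometric model of network formation with degree heterogeneity. *Econometrica* 85.
- Hansen, B. (1996). Inference when a nuisance parameter is not identified under the null hypothesis. *Econometrica* 64.
- Hughes, D. (2022). A jackknife bias correction for nonlinear network data models with fixed effects. arXiv:2203.15603.
- Lei, J. (2016). A goodness-of-fit test for stochastic block models. *Annals of Statistics* 44.
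- Li, M., Z. Shi and Y. Zheng (2026). Bagging the network. arXiv:2410.23852.
- Marshall, J. (2026). The econometrics of utility transferability in dyadic network formation models. arXiv:2603.25641.
- Rudelson, M. and R. Vershynin (2013). Hanson–Wright inequality and sub-Gaussian concentration. *Electronic Communications in Probability* 18.
- Sampford, M. (1953). Some inequalities on Mill's ratio and related functions. *Annals of Mathematical Statistics* 24.
- Shi, Z. and X. Chen (2016). A structural network pairwise regression model with individual heterogeneity. CUHK working paper.
- Tropp, J. (2012). User-friendly tail bounds for sums of random matrices. *Foundations of Computational Mathematics* 12.

## Appendix: Lemmas and Proofs

### Proof of Proposition 1

Statements (i) and (ii) both fail if $W_{12}'b=0$ almost surely for some $b\ne0$. We prove the converses in five steps.

**Step 1: Derivatives.** Let $\lambda=\phi/\Phi$. Sampford (1953) shows that $-1<\lambda'<0$ and $\lambda''>0$. Hence $\chi(x):=-(\log\lambda)'(x)=x+\lambda(x)$ is positive and strictly increasing.

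Write $P=\Phi_2^\rho$, with density $\phi_2$, and put $\sigma=\sqrt{1-\rho^2}$. At a point $(a,b)$, let $x_1=(a-\rho b)/\sigma$ and $x_2=(b-\rho a)/\sigma$. Then
$$P_1=\frac{\sigma\phi_2}{\lambda(x_2)},\qquad P_2=\frac{\sigma\phi_2}{\lambda(x_1)},\qquad P_\rho=\phi_2,\qquad R:=\frac{P_1}{P_2}=\frac{\lambda(x_1)}{\lambda(x_2)} .$$
Since $x_1-x_2$ has the sign of $a-b$, the difference $R-1$ has the sign of $b-a$. Moreover,
$$\partial_a\log R=-\frac{\chi(x_1)+\rho\chi(x_2)}{\sigma}<0\qquad\text{whenever }a\ge b. \tag{8}$$

**Step 2: Three probabilities determine $\rho$.** This step is due to Marshall (2026); we give a short proof. Let $a<b$ and $s=(b-a)/\sigma$. Move $\rho$ at unit speed, and adjust $a$ and $b$ so that $P(a,a)$ and $P(b,b)$ stay fixed. By Step 1, the speeds of $a$ and $b$ are $-\lambda(x_2-s)/(2\sigma)$ and $-\lambda(x_1+s)/(2\sigma)$. So $P(a,b)$ moves at speed
$$\phi_2\left[1-\frac12\left(\frac{\lambda(x_2-s)}{\lambda(x_2)}+\frac{\lambda(x_1+s)}{\lambda(x_1)}\right)\right]. \tag{9}$$
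Because $x_1<x_2$ and $\lambda$ is log-concave, the second ratio exceeds $\lambda(x_2+s)/\lambda(x_2)$. Convexity of $\lambda$ then makes (9) negative. Hence $P(a,a)$, $P(b,b)$ and $P(a,b)$ determine $\rho$.

**Step 3: Shifts are detected on a grid.** A *grid* is a product of two sets, each with two points. Let $(d_1,d_2)\ne0$. We claim that neither
$$\Gamma(a,b):=P(a+d_1,b+d_2)-P(a,b)\qquad\text{nor}\qquad d_1P_1+d_2P_2$$
can vanish on a grid.

If the second function vanishes on a grid, then $R$ is constant there. So the grid lies on one side of the diagonal, and by symmetry we may take it to lie in $\{a\ge b\}$. This contradicts (8).

For $\Gamma$, the case $d_1d_2\ge0$ follows from monotonicity. Otherwise, by exchanging the coordinates and the roles of the two points, we may assume that $d_1>0>d_2$ and $d_1+d_2\ge0$.

Follow a level curve of $P$ in the direction of increasing $a$. The curve is symmetric about the diagonal, $a-b$ increases along it, and $d(a+b)/da=1-R$. So $a+b$ is a strictly increasing function of $|a-b|$ on the curve. Also $dP_1/da=P_1\,\partial_a\log R$, which is negative on the half $a\ge b$.

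Let $\Gamma(a,b)=0$. If $d_1+d_2=0$, then $|a-b+2d_1|=|a-b|$, so $a=b-d_1$ is determined by $b$. If $d_1+d_2>0$, then $a-b+d_1-d_2>|a-b|$. The shifted point therefore lies beyond $(a\vee b,a\wedge b)$ on the curve, and
$$P_1(a+d_1,b+d_2)<P_1(a\vee b,a\wedge b)\le P_1(a,b).$$
The last inequality uses $P_1(b,a)=P_2(a,b)<P_1(a,b)$ for $a<b$. Thus $\partial_a\Gamma<0$ at every zero of $\Gamma$. In both cases $\Gamma(\cdot,b)$ has at most one zero, which proves the claim.

**Step 4: (iii) implies (i).** By continuity, the two link probabilities agree at every pair of points in the support of $(X,A,\tilde A)$. This includes a point paired with itself.

By I2, for almost every $x$ the support contains two points with $X=x$ and different values of $A$. Since $w(x,x)=0$, Step 2 gives $\tilde\rho=\rho_0$. Pairing each point with itself then gives $\tilde A=A$. For almost every $(x,x')$, Step 3 now gives $w(x,x')'(\tilde\beta-\beta_0)=0$. So $\tilde\beta=\beta_0$ by (iii).

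**Step 5: (iii) implies (ii).** Suppose that $Q(t,f)=0$, with $t=(t_\beta,t_\rho)$. Integrating the identity $t'\nabla_\theta p_{12}+f(Z_1)\partial_1p_{12}+f(Z_2)\partial_2p_{12}=0$ over $Z_2$ shows that $f$ has a continuous version. The identity therefore holds at all pairs of support points.

Two points with the same $x$ show that $t_\rho$ times (9) is zero, so $t_\rho=0$. Pairing each point with itself gives $f=0$. Step 3 gives $W_{12}'t_\beta=0$ almost surely, so $t_\beta=0$. ∎

### Conventions

From now on we condition on $(Z_i)_{i\ge1}$, outside a null set. Unconditional conclusions follow by dominated convergence. We write $e_{ij}=Y_{ij}-p_{ij}$, and unlabelled sums run over $i<j$. The symbol $|\cdot|$ is the Euclidean norm. The symbol $\|\cdot\|$ is the operator norm for matrices and the $L^2$ norm for functions. Positive constants $c,C$ may change between uses.

Put $\Lambda=K\log n$, with $K=1$ when there is no sieve. We write $x\prec y$, or $x=O_\prec(y)$, if for some $C$ we have $|x|\le\Lambda^Cy$ outside an event whose probability is smaller than every power of $1/n$. Such bounds survive unions over polynomially many indices. In the proofs of Theorems 3 and 4, only finitely many exponents $C$ occur, and they depend only on $q$. We choose $\epsilon_0$ so small that each $\Lambda^C$ is negligible against the fixed powers of $n$ with which it is compared.

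We use Hoeffding's inequality for sums and U-statistics, Dudley's entropy bound, and three further results.

- **Tropp (2012, Theorem 1.3).** If $M_l$ are independent centered symmetric $d\times d$ matrices and $M_l^2\preceq Q_l$ for nonrandom $Q_l$, then $\mathbb P(\|\sum_l M_l\|\ge x)\le2d\exp(-x^2/(8\|\sum_l Q_l\|))$.
- **Hanson–Wright (Rudelson and Vershynin, 2013).** If $e$ has independent centered entries bounded by one, then $\mathbb P(|e'Me-\mathbb Ee'Me|\ge x)\le2\exp(-c\min\{x^2/\|M\|_F^2,\ x/\|M\|\})$.
- **Markov's polynomial inequality.** If $h$ is a polynomial of degree at most $K$ and $I$ is an interval, then $\sup_I|h'|\le2K^2|I|^{-1}\sup_I|h|$.

**Lemma 1.** *Let $\mathcal E$ be a set of dyads, and let $\ell_{\mathcal E}$ be their log-likelihood. Let $\mathcal Q$ be a nonrandom set of arrays on $\mathcal E$ that is covered by $\exp(M)$ sup-norm balls of radius $\epsilon$. Suppose that $p$ and all members of $\mathcal Q$ have entries in $[\Lambda^{-C},1-\Lambda^{-C}]$. Then, uniformly over $\tilde p\in\mathcal Q$,*
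$$\ell_{\mathcal E}(\tilde p)-\ell_{\mathcal E}(p)\le-\sum_{\mathcal E}(\tilde p_{ij}-p_{ij})^2+O_\prec(1+M+\epsilon|\mathcal E|).$$

*Proof.* The left side equals
$$\sum_{\mathcal E}e_{ij}(\operatorname{logit}\tilde p_{ij}-\operatorname{logit}p_{ij})-\sum_{\mathcal E}\mathrm{KL}(p_{ij},\tilde p_{ij}),$$
and $\mathrm{KL}(p_{ij},\tilde p_{ij})\ge2(\tilde p_{ij}-p_{ij})^2$. Choose one member of $\mathcal Q$ from each ball. Uniformly over these members, Hoeffding's inequality bounds the first sum by $O_\prec(\sqrt{1+M}\,|\tilde p-p|)\le|\tilde p-p|^2+O_\prec(1+M)$. Moving within a ball changes both sides by $O_\prec(\epsilon|\mathcal E|)$. ∎

The next lemma serves both the estimator and the test. Consider a model $p_{ij}(\theta,a_i,a_j)$ with $\dim\theta\prec1$. Put $\vartheta=(\sqrt n\,\theta,a)$, and define matrices $S_{ij}$ by $S_{ij}\vartheta=(\theta,a_i,a_j)$. Then $\|S_{ij}\|\le1$ and $\sum S_{ij}'S_{ij}\preceq n\,\mathrm{Id}$.

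Let $G$ be the Jacobian of $p$ at the true value $\vartheta_0$, with rows $G_{ij}$. Let $\Omega=\mathrm{diag}(\omega_{ij})$ and $\mathcal I=G'\Omega G$. Define the neighborhood
$$\mathcal U=\big\{\vartheta:\max_{ij}|S_{ij}(\vartheta-\vartheta_0)|\le3n^{-1/8}\big\}.$$
For an estimator $\hat\vartheta$, write $\delta=\hat\vartheta-\vartheta_0$ and $\delta_i=\hat a_i-A_i$.

**Lemma 2.** *Suppose that:*

*(a) on $\mathcal U$, $\omega_{ij}\prec1$ and the derivatives of $p_{ij}$ in $(\theta,a_i,a_j)$ up to order four are $\prec1$;*

*(b) $\lambda_{\min}(\mathcal I)\ge n\Lambda^{-C}$;*

*(c) $|\delta|\prec1$ and, outside an event of the same negligible probability, $\max_i|\delta_i|\le n^{-1/8}$ and $\hat\vartheta$ solves the likelihood equations.*

*Let $m_{ij}(\theta,a_i,a_j)$ be nonrandom functions that, with their derivatives up to order three, are $\prec1$ on $\mathcal U$. Regress $m$ at $\vartheta_0$, with weights $\omega$, either on all columns of $G$ or on the columns for $a$. Let $\Pi$ be the coefficient, padded with zeros, and let $r=m-G\Pi$. Let $\hat r$ be the corresponding residual at $\hat\vartheta$, and define $\hat B$ by (3). Then:*

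*(i) $\max_{ij}|S_{ij}\delta|\prec n^{-1/2}$;*

*(ii) $\max|S_{ij}\Pi|\prec1$, $\max|r_{ij}|\prec1$ and $\max|\hat r_{ij}-r_{ij}|\prec n^{-1/2}$;*

*(iii) $\sum\hat\omega_{ij}(Y_{ij}-\hat p_{ij})\hat m_{ij}+\hat B=\sum\omega_{ij}e_{ij}r_{ij}-\sum\omega_{ij}r_{ij}G_{ij}\delta+O_\prec(\sqrt n)$.*

*Proof.* **Step 1: Matrix bounds.** Let $C_{ij}$ be nonrandom symmetric matrices with $\|C_{ij}\|\prec1$, and let $v_{ij}$ be any vectors with $|v_{ij}|\le1$. Then
$$\Big\|\sum S_{ij}'C_{ij}S_{ij}\Big\|\prec n,\qquad\Big\|\sum e_{ij}S_{ij}'C_{ij}S_{ij}\Big\|\prec\sqrt n,\qquad\Big|\sum S_{ij}'v_{ij}\Big|\le n^{3/2}. \tag{10}$$
The second bound follows from Tropp's inequality, and the third from Cauchy–Schwarz.

Put $x=\mathcal I^{-1}\sum S_{ij}'v_{ij}$. Then $|x|\prec\sqrt n$. The $i$-th equation of this linear system gives $\mathcal I_{ii}|x_i|\prec n+\sqrt n|x|\prec n$. Hence
$$\max_{ij}|S_{ij}x|\prec1. \tag{11}$$
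The same argument applies to the block of $\mathcal I$ for $a$.

**Step 2: Part (i).** We have $|\hat\theta-\theta_0|\prec n^{-1/2}$ and $\sum_j|\delta_j|\prec\sqrt n$. So replacing $\hat\theta$ and the $\hat a_j$, $j\neq i$, by their true values changes the likelihood equation for $a_i$ by $O_\prec(\sqrt n)$. Taylor expansion in $a_i$ and Hoeffding's inequality give
$$0=O_\prec(\sqrt n)-\big(\mathcal I_{ii}+O_\prec(\sqrt n)\big)\delta_i+O_\prec(n\delta_i^2).$$
Since $|\delta_i|\le n^{-1/8}$, the last term is negligible against $\mathcal I_{ii}\delta_i$. This proves (i).

Now expand all the likelihood equations. By (10), the Hessian at $\vartheta_0$ is $-\mathcal I+O_\prec(\sqrt n)$ in operator norm, and the Taylor remainder has norm $\prec\sqrt n$. Therefore
$$\delta^0:=\mathcal I^{-1}G'\Omega e\qquad\text{satisfies}\qquad|\delta-\delta^0|\prec n^{-1/2},\quad|\delta^0|\prec1. \tag{12}$$

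**Step 3: Part (ii).** The first two bounds follow from (11). By (i) and (10), $\|\hat{\mathcal I}-\mathcal I\|\prec\sqrt n$, so (11) also holds at $\hat\vartheta$.

The array $y=\hat m-\hat G\Pi$ has residual $\hat r$, and $\max|y_{ij}-r_{ij}|\prec n^{-1/2}$. On the columns used in the regression, $G'\Omega r=0$. So on those columns $\hat G'\hat\Omega y=\hat G'\hat\Omega y-G'\Omega r$, which has the form $\sum S_{ij}'v_{ij}$ with $|v_{ij}|\prec n^{-1/2}$. By (11), the fitted values of $y$ are $\prec n^{-1/2}$. This proves (ii).

It follows that $\hat B-B\prec\sqrt n$, where $B$ is the expression in (3) evaluated at $\vartheta_0$.

**Step 4: Part (iii).** Define $\psi_{ij}(\vartheta)=\omega_{ij}(\vartheta)[m_{ij}(\vartheta)-G_{ij}(\vartheta)\Pi]$, so that $\psi_{ij}(\vartheta_0)=\omega_{ij}r_{ij}$. Let $G_\psi$ be its Jacobian at $\vartheta_0$. By the likelihood equations, the first sum in (iii) equals $\sum(Y_{ij}-\hat p_{ij})\psi_{ij}(\hat\vartheta)$.

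Expand this sum to second order. By (i), the cubic remainder is $\prec Nn^{-3/2}\le\sqrt n$. By (10), the term containing $e_{ij}\nabla^2\psi_{ij}$ is $\prec\sqrt n$. What remains is
$$\sum\omega_{ij}e_{ij}r_{ij}-\sum\omega_{ij}r_{ij}G_{ij}\delta+\Big[(e-G\delta)'G_\psi\delta-\tfrac12\delta'M\delta\Big],\qquad M=\sum\omega_{ij}r_{ij}\nabla_\vartheta^2p_{ij}.$$
We have $|G_\psi'e|\prec n$, $\|G\|+\|G_\psi\|\prec\sqrt n$ and $\|M\|\prec n$. So, by (12), replacing $\delta$ with $\delta^0$ inside the bracket costs $O_\prec(\sqrt n)$.

The bracket is then a quadratic form in $e$. Its matrix has norm $\prec1$ and rank $\prec n$, and hence Frobenius norm $\prec\sqrt n$. By Hanson–Wright, the bracket is within $O_\prec(\sqrt n)$ of its mean.

Since $\mathrm{Var}(e)=\Omega^{-1}$, the vectors $e-G\delta^0$ and $\delta^0$ are uncorrelated, and $\mathrm{Var}(\delta^0)=\mathcal I^{-1}$. The mean is therefore $-\frac12\mathrm{tr}(\mathcal I^{-1}M)$.

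Let $D$ be the diagonal part of $\mathcal I$. The off-diagonal entries of $\mathcal I$ are $\prec1$, $\prec\sqrt n$ and $\prec n$ in the $(a,a)$, $(\theta,a)$ and $(\theta,\theta)$ blocks respectively. So $\|\mathcal I-D\|_F\prec n$, and
$$\big|\mathrm{tr}(\mathcal I^{-1}M)-\mathrm{tr}(D^{-1}M)\big|\le\|\mathcal I-D\|_F\,\|D^{-1}M\mathcal I^{-1}\|_F\prec n\cdot n^{-1/2}.$$
Finally, $\frac12\mathrm{tr}(D^{-1}M)=B+O_\prec(1)$. This proves (iii). ∎

### Proof of Theorem 1

Here $\Lambda=\log n$. On the parameter space, $p_{ij}$ is bounded away from $0$ and $1$, its derivatives are bounded, and $\partial_ip_{ij}\ge c$. Let $\mathbb P_n$ be the empirical distribution of the $Z_i$, which converges weakly to their law $\mathbb P_Z$.

**Step 1: Information.** For $f\in\mathbb R^n$, define
$$Q_n(t,f)=N^{-1}\sum\omega_{ij}\big(t'\nabla_\theta p_{ij}+f_i\partial_ip_{ij}+f_j\partial_jp_{ij}\big)^2 .$$
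Suppose that $t_n\to t$ and that $|f^n|^2/n$ is bounded. Along a subsequence, the signed measures $n^{-1}\sum_if_i^n\delta_{Z_i}$ converge weakly. By Cauchy–Schwarz, the limit is $f\,d\mathbb P_Z$ for some $f\in L^2$.

Expand the square in $Q_n(t_n,f^n)$. The terms in $(f_i^n)^2$ add up to $2n^{-1}\sum_i(f_i^n)^2D_n(Z_i)+o(1)$, where $D_n$ converges uniformly to the continuous function $D_\infty(z)=\mathbb E[\omega_{12}(\partial_1p_{12})^2\mid Z_1=z]\ge c$. Their lower limit is at least $2\mathbb E[f^2D_\infty]$, as one sees by using $(f_i^n)^2\ge2f_i^nh(Z_i)-h(Z_i)^2$ with continuous $h$ close to $f$.

Up to $O(1/n)$, every other term integrates a continuous kernel against a product of $\mathbb P_n$ and the signed measures. These terms converge to their population values. Hence
$$\liminf Q_n(t_n,f^n)\ge Q(t,f). \tag{13}$$

Now suppose that $|t_n|^2+|f^n|^2/n=1$ and $Q_n(t_n,f^n)\to0$ along a subsequence. By (13) and C2, $(t,f)=0$. The other terms then tend to zero, while the terms in $(f_i^n)^2$ stay above a positive constant. This is a contradiction. So $\lambda_{\min}(\mathcal I)\ge cn$ for large $n$.

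**Step 2: Consistency on average.** Apply Lemma 1 to all dyads, with $\epsilon=1/n$ and $M\prec n$. This gives
$$|\hat p-p|^2\prec n. \tag{14}$$
Take any sequence of parameters $(\theta_n,a^n)$ whose arrays are within squared distance $n^{3/2}$ of $p$. Along a subsequence, $\theta_n\to\tilde\theta$ and the empirical law of $(Z_i,a_i^n)$ converges weakly to the law of some $(Z,\tilde A)$. Under the limit law, $\mathbb E[(p_{12}(\tilde\theta,\tilde A)-p_{12})^2]=0$.

By C2, $\tilde\theta=\theta_0$ and $\tilde A=A$. Hence $n^{-1}\sum_i(a_i^n-A_i)^2\to0$. Since the sequence was arbitrary, (14) implies $|\delta|=o(\sqrt n)$ outside a negligible event.

**Step 3: Uniform consistency.** The estimate $\hat A_i$ maximizes the likelihood of the dyads containing $i$, given the other estimates. Replacing those other estimates by their true values changes this likelihood by at most $C\sqrt n|\delta|$.

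Apply Lemma 1 to these dyads and the one-parameter class $\{(p_{ij}(\theta_0,a,A_j))_j:|a|\le\bar A\}$, with $\epsilon=1/n$. We obtain
$$cn\delta_i^2\le C\sqrt n\,|\delta|+O_\prec(1). \tag{15}$$
By Step 2, $\max_i|\delta_i|=o(1)$. Taylor expansion and Step 1 then give
$$|\hat p-p|\ge|G\delta|-o(\sqrt n)|\delta|\ge c\sqrt n|\delta|.$$
So $|\delta|\prec1$ by (14), and $\max_i|\delta_i|\prec n^{-1/4}$ by (15). The estimator is therefore interior, and Lemma 2(i) completes the proof. ∎

### Proof of Theorem 2

Apply Lemma 2 to each coordinate of $m=\nabla_\theta p$, regressing on the columns for $a$. Put $J_n=N^{-1}\sum\omega_{ij}r_{ij}r_{ij}'$. The first sum in Lemma 2(iii) vanishes by the likelihood equations, so
$$NJ_n(\hat\theta-\theta_0)+\hat B=\sum\omega_{ij}e_{ij}r_{ij}+O_\prec(\sqrt n).$$

We have $t'J_nt=\min_fQ_n(t,f)$. By Step 1 of the previous proof, $J_n\succeq c\,\mathrm{Id}$ and the minimizers have bounded $|f|^2/n$. So (13) gives $\liminf t'J_nt\ge t'Jt$. Trying $f_i=f(Z_i)$ with continuous $f$ gives the reverse inequality for the upper limit. Hence $J_n\to J\succeq c\,\mathrm{Id}$.

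The summands $\omega_{ij}e_{ij}r_{ij}$ are independent, centered and $\prec1$, with total variance $NJ_n$. So Lindeberg's theorem applies. By Lemma 2(ii), $\hat J-J_n\prec n^{-1/2}$ and $\hat B\prec n$. Both claims follow. ∎

### A lemma on additive arrays

For a symmetric kernel $y(Z_1,Z_2)$, put $\mathcal Dy=y-\mathbb E[y\mid Z_1]-\mathbb E[y\mid Z_2]+\mathbb Ey$. This is the residual from projecting $y$ on the functions $f(Z_1)+f(Z_2)$. Let
$$\mathcal A=\{V_{12}'b+f(Z_1)+f(Z_2):b\text{ a vector},\ f\in L^2\}.$$
Part (c) below uses a compactness argument familiar from Breiman and Friedman (1985).

**Lemma 3.** *(a) $\|\mathcal D(V'b)\|\ge c|b|$.*

*(b) For each $n$, fix at most $n$ symmetric kernels $y_l$ bounded by one. Almost surely, for all large $n$ and all $y=\sum_lb_ly_l$,*
$$\Big|\min_{f\in\mathbb R^n}N^{-1}\sum(y_{ij}-f_i-f_j)^2-\|\mathcal Dy\|^2\Big|\le n^{-1/2}\log^2n\,\Big(\sum_l|b_l|\Big)^2 .$$

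*(c) Suppose that $p_{12}$ has a bounded conditional density given $Z_1$. Then the subspace $\mathcal H=\{h:h(p_{12})\in\mathcal A\}$ of $L^2(\text{law of }p_{12})$ has finite dimension, and*
$$\mathrm{dist}(h(p_{12}),\mathcal A)\ge c\,\mathrm{dist}(h,\mathcal H).$$

*Proof.* (a) If $V_{12}'b=f(Z_1)+f(Z_2)$, then $f$ has a continuous version, and the identity holds at all pairs of support points. Since $V$ vanishes on the diagonal, $f=0$. Hence $b=0$.

(b) Replacing $y$ by $\mathcal Dy$ leaves the minimum unchanged. By Hoeffding's inequalities and Borel–Cantelli, two bounds eventually hold. Each average $N^{-1}\sum(\mathcal Dy_l)_{ij}(\mathcal Dy_{l'})_{ij}$ is within $n^{-1/2}\log n$ of its mean. And each row sum $\sum_{j\ne i}(\mathcal Dy_l)_{ij}$ is at most $\sqrt n\log n$ in absolute value.

The Gram matrix of the individual dummies is at least $(n-2)\mathrm{Id}$. So minimizing over $f$ lowers the average by only $O(n^{-1}\log^2n)(\sum_l|b_l|)^2$.

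(c) Let $\varrho(s)$ be the density of $p_{12}$, and let $\varrho(s\mid Z_1)\le C$ be its conditional density. The operator $h\mapsto\mathbb E[h(p_{12})\mid Z_1]$ has squared Hilbert–Schmidt norm
$$\int_0^1\frac{\mathbb E[\varrho(s\mid Z_1)^2]}{\varrho(s)}\,ds\le C .$$
The projection of $h(p_{12})$ on $\mathcal A$ is built from this operator and operators of finite rank, so it is a compact function of $h$. Call it $\mathcal K$. The operator $\mathcal K^*\mathcal K$ is compact with spectrum in $[0,1]$, and $\mathcal H$ is the kernel of $\mathrm{Id}-\mathcal K^*\mathcal K$. So $\mathcal H$ has finite dimension, and the spectrum on $\mathcal H^\perp$ is bounded away from one. Since $\mathrm{dist}(h(p_{12}),\mathcal A)^2=\|h\|^2-\|\mathcal Kh\|^2$, the claim follows. ∎

Part (c) also shows that $\mathcal S$ is closed. Below, a *cell* means the rectangle $I_x\times I_{x'}$ of fixed effects for given $(x,x')$. Under T3(a), square-integrable functions are locally integrable on almost every cell, so we may differentiate them there as distributions.

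### Proof of Theorem 3

The proof has five steps. The first four verify the conditions of Lemma 2, and the last derives the size. We write the proof for the semiparametric version. For the probit version, take $H_n=\hat H=\Phi^{-1}$ and $h=0$ throughout, omit the statements about polynomials, and use that $\Phi^{-1}$ is $CL$-Lipschitz on $[1/L,1-1/L]$.

**Step 1: A finite-dimensional model.** Let $\mathcal R$ be the support of $F(z_{12})$, and let $\mathcal R^+$ be its $n^{-1/10}$-neighborhood. Let $h$ be a polynomial of degree at most $K$.

By Markov's inequality and Taylor's formula, enlarging an interval of length at least $c$ by $o(K^{-2})$ at most doubles the supremum of $|h|$. Markov's inequality also shows that $|h|\ge\frac12\sup_{\mathcal R}|h|$ on a subinterval of $\mathcal R$ of length $cK^{-2}$. By T3(b), this subinterval has probability at least $cK^{-2q-2}$. Therefore
$$\sup_{\mathcal R^+}|h^{(l)}|\prec\|h\|\qquad(0\le l\le5), \tag{16}$$
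where the norm is that of $h(F(z_{12}))$. In the same way, $c\le H_n'\le C$ on $\mathcal R^+$.

The array $H_n^{-1}(z_{ij})$ differs from $F(z_{ij})$ by $O(n^{-2})$. The two laws of the network thus have squared Hellinger distance $O(Nn^{-4})\to0$. We may therefore assume that the data come from $p_{ij}=H_n^{-1}(z_{ij})$. When we apply Lemma 3, the $O(n^{-2})$ discrepancy is negligible by (16).

Let $\mathcal P$ be the space of polynomials of degree at most $K$ that are orthogonal to $1$ and $H_0$. Together with $1$ and $H_n$, it spans all polynomials of degree at most $K$. Let $\theta$ consist of $\tilde\gamma$ and the coordinates of $h\in\mathcal P$ in an orthonormal basis. Define $p_{ij}(\vartheta)\in\mathcal R^+$ by (5) with $H=H_n+h$. The true value has $h=0$.

By (16), for all $\vartheta\in\mathcal U$ this array is well defined and admissible, and condition (a) of Lemma 2 holds. Its differential is
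$$dp_{ij}=\frac{V_{ij}'d\tilde\gamma+da_i+da_j-dh(p_{ij})}{H'(p_{ij})}. \tag{17}$$
Since the arrays $1$ and $H(p_{ij})$ are already additive, the columns of the Jacobian span the same space as the regressors in Section 3.1.

**Step 2: Information.** We first show that $\mathcal H=\mathrm{span}\{1,H_0\}$. Let $h\in\mathcal H$. On almost every cell, $(h\circ F)(v+a+b)$ is a function of $a$ plus a function of $b$, where $v=V_{12}'\gamma$. Applying $\partial_a\partial_b$ shows that $(h\circ F)''=0$ on the open interval $v+I_x+I_{x'}$.

The density of $z_{12}$ is a mixture of convolutions of bounded densities, so it is continuous. By T3(b), it is positive at every interior point of its support. Each such point therefore lies in $v+I_x+I_{x'}$ for a set of cells of positive probability. So $h\circ F$ is affine, as claimed.

Lemma 3(c) now gives $\|\mathcal D(h-V'b)\|\ge c\|h\|$ for $h\in\mathcal P$. Lemma 3(a) gives $\|\mathcal D(h-V'b)\|\ge c|b|-\|h\|$. Hence
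$$\|\mathcal D(h-V'b)\|^2\ge c(\|h\|^2+|b|^2). \tag{18}$$
Apply Lemma 3(b) to $V$ and the basis of $\mathcal P$. By (16), its error is $O_\prec(n^{-1/2})(\|h\|^2+|b|^2)$. Using also $\sum(f_i+f_j)^2\ge(n-2)|f|^2$, we obtain
$$N^{-1}\sum\big(h(p_{ij})-V_{ij}'b-f_i-f_j\big)^2\ge\Lambda^{-C}\big(\|h\|^2+|b|^2+|f|^2/n\big) \tag{19}$$
for all $h\in\mathcal P$, $b$ and $f$. By (17), this is condition (b) of Lemma 2.

Next, let $m\notin\mathcal S$ be a continuous kernel, and put $y=m/F'(z)$. Since $\mathcal S$ is closed, $\|\mathcal D(y+h-V'b)\|$ is bounded away from zero. Together with (18), this gives $\|\mathcal D(y+h-V'b)\|^2\ge c(1+\|h\|^2+|b|^2)$. Applying Lemma 3(b) again shows that the residual of $m$ satisfies
$$N^{-1}\sum\omega_{ij}r_{ij}^2\ge c\qquad\text{for all large }n. \tag{20}$$

**Step 3: The average error.** In (5) we may shift $H$ so that all indices are at most $CL$ in absolute value. The diagonal entries then bound each $a_i$ by $CL$, and Lemma 3(a)–(b) bound $|\tilde\gamma|$ by $CL$. Also $H^{-1}$ is $L$-Lipschitz.

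A class of such functions on an interval of length $CL$ has log-covering number $\prec1/\epsilon$ at radius $\epsilon$. So Lemma 1 applies with $\epsilon=1/n$ and $M\prec n$, and gives
$$|\hat p-p|^2\prec n. \tag{21}$$

Let $s=n^{-1/(4q+8)}$. By T3(b) and Hoeffding's inequality, at least $cNs^{q+1}$ of the $p_{ij}$ lie within $s$ of each endpoint of $\mathcal R$. Since $Ns^{q+3}\ge cn^{3/2}$, (21) forces $[\min\hat p,\max\hat p]$ to cover $\mathcal R$ except for end pieces of length at most $2s$. By Step 1, $|\hat H'|\le2L$ on the interval $\mathcal R'=\mathcal R^+\cup[\min\hat p,\max\hat p]$. Hence
$$\sum\big(\hat H(p_{ij})-\hat z_{ij}\big)^2\prec n .$$

Write $\hat H=s_0+s_1H_n+h$ with $h\in\mathcal P$. Then
$$\hat H(p_{ij})-\hat z_{ij}=h(p_{ij})-V_{ij}'b-f_i-f_j,\qquad b=\hat\gamma-s_1\gamma,\quad f_i=\hat a_i-s_1A_i-s_0/2 .$$
By (19), $\|h\|+|b|+|f|/\sqrt n\prec n^{-1/2}$. Evaluating $\hat H'$ at the midpoint of $\mathcal R$ and using (16) gives $c/L\le s_1\le CL$.

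Subtract $s_0$ from both sides of (5) and divide by $s_1$. This changes neither $\hat p$ nor the test statistic. After this normalization, the estimator is a point $\hat\vartheta$ of the parameter space in Step 1, with $|\delta|\prec1$. Moreover, $\hat H'\ge\Lambda^{-C}$ on $\mathcal R'$ and $c\le\hat H'\le C$ on $\mathcal R^+$.

**Step 4: The largest error.** Let $\hat F$ be the inverse of $\hat H$ on $\mathcal R'$, extended by constants. Call $i$ *bad* if $|\delta_i|>n^{-1/8}$. The number $n_b$ of bad individuals is $\prec n^{1/4}$.

Reset all the bad $\hat a_i$ to $A_i$ at once. The new parameter lies in $\mathcal U$, so its array $p'$ is admissible. It agrees with $\hat p$ on dyads with no bad member.

Let $\ell_i$ be the log-likelihood of the dyads containing a bad individual $i$. Since $\sum_j|\delta_j|\prec\sqrt n$ and $|\hat\theta-\theta_0|\prec n^{-1/2}$,
$$\sum_j|p'_{ij}-p_{ij}|\prec\sqrt n,\qquad\sum_j|\hat p_{ij}-\hat F(z_{ij}+\delta_i)|\prec\sqrt n .$$
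We have $\hat F(z_{ij})-p_{ij}\prec n^{-1/2}$. Also $\hat F$ is monotone, with slope at least $c$ within $n^{-1/8}$ of $z_{ij}$. So $|\hat F(z_{ij}+\delta_i)-p_{ij}|\ge cn^{-1/8}$ for every $j$.

The function $\hat F(\cdot+\delta_i)$ belongs to the nonrandom class of $\Lambda^C$-Lipschitz functions with values in $[1/L,1-1/L]$. Apply Lemma 1 to this class, with $\epsilon=n^{-1/3}$ and $M\prec n^{1/3}$. This gives
$$\ell_i(\hat p)-\ell_i(p')\le-cn^{3/4}+O_\prec(n^{2/3}).$$
Summing over bad $i$ counts dyads with two bad members twice, which costs $O_\prec(n_b^2)$. Therefore
$$0\le\ell(\hat p)-\ell(p')\le n_b\big(-cn^{3/4}+O_\prec(n^{2/3})\big),$$
and so $n_b=0$. Thus $\hat\vartheta$ is an interior maximizer over $\mathcal U$, and condition (c) of Lemma 2 holds.

**Step 5: Size.** Apply Lemma 2 to $m_t$, regressing on all columns. The term in $\delta$ then vanishes. All the expressions involved are linear in $m_t$, and $m_t$ is Lipschitz in $t$. So a net of polynomial size makes the bounds uniform in $t$. The numerator of $T_N(t)$, divided by $\sqrt N$, is therefore
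$$\mathbb G_n(t)+O_\prec(n^{-1/2}),\qquad\mathbb G_n(t)=N^{-1/2}\sum\omega_{ij}e_{ij}r_{ij}(t). \tag{22}$$

Projection is a contraction, so $N^{-1}\sum\omega_{ij}(r_{ij}(t)-r_{ij}(t'))^2\le C|t-t'|^2$. The covariance functions of $\mathbb G_n$ are thus bounded and equicontinuous. Every subsequence has a further subsequence along which they converge uniformly, and it suffices to argue along such a subsequence.

By Hoeffding's inequality, $\mathbb G_n$ has sub-Gaussian increments with scale $C|t-t'|$. Dudley's bound gives tightness, and Lindeberg's theorem gives the finite-dimensional limits. So $\mathbb G_n$ converges weakly to a centered Gaussian process with continuous paths.

Given the data, the bootstrap numerator is Gaussian and obeys the same increment bound. By Lemma 2(ii), its covariance function differs from that of $\mathbb G_n$ by $O_\prec(n^{-1/2})$, and $\hat\sigma(t)$ is uniformly consistent. Hence $T_N$, and $T_N^*$ conditionally in probability, converge to the same centered Gaussian process $\mathcal G$. By T2 and (20), $\mathcal G$ is not identically zero.

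The distribution function of $\sup_t\mathcal G(t)$ is log-concave, because Gaussian measures are log-concave. It is positive on $(0,\infty)$, because balls about zero have positive Gaussian measure. It is below one everywhere, and at most $1/2$ at zero. It is therefore continuous and strictly increasing at its $(1-\alpha)$-quantile. So $c^*_{1-\alpha}$ converges in probability to this quantile, and the first event in (6) has probability tending to $\alpha$.

Finally, $\|Y-p\|\prec\sqrt n$ by Tropp's inequality, and $\|\hat p-p\|\prec\sqrt n$ by (21). So the second event in (6) has probability tending to zero. ∎

### Proof of Theorem 4

The bounds on $\sigma_n^*$ follow from (20) and the boundedness of $m^*$. Let $p$ be the null array of the previous proof.

Consider any array $\tilde p$ with $|\tilde p-p|=O(1)$ and $\max|\tilde p_{ij}-p_{ij}|\to0$. Its likelihood ratio has second moment $\prod[1+\omega_{ij}(\tilde p_{ij}-p_{ij})^2]=O(1)$ under $p$. So events that are negligible under $p$ remain negligible under $\tilde p$, and the approximation (22) carries over. Under $\tilde p$, $\mathbb G_n(t)$ is the sum of a centered process, with the same limit as before, and the drift
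$$N^{-1/2}\sum\omega_{ij}r_{ij}(t)(\tilde p_{ij}-p_{ij}).$$
Under (7), this drift is $\mu N^{-1}\sum\omega_{ij}m_{ij}(t)r^*_{ij}+o(1)$.

(i) Let $\Pi^*$ be the regression coefficient of $m^*$, and put $p'=p(\vartheta_0+\mu N^{-1/2}\Pi^*)$. This is a TU array. By (11) and Taylor expansion,
$$p'_{ij}=p_{ij}+\mu N^{-1/2}(m^*_{ij}-r^*_{ij})+O_\prec(N^{-1}).$$
Its drift is $o(1)$, because $r(t)$ is orthogonal to $m^*-r^*$. So (6) has asymptotic size $\alpha$ along $p'$.

The array (7) differs from $p'$ by $\mu N^{-1/2}r^*+o(N^{-1/2})$. By Taylor expansion and Lindeberg's theorem, their log-likelihood ratio is asymptotically normal with variance $\mu^2\sigma_n^{*2}$. Its mean is $-\mu^2\sigma_n^{*2}/2$ under $p'$ and $+\mu^2\sigma_n^{*2}/2$ under (7). The Neyman–Pearson lemma gives the bound.

(ii) For the single direction $m^*$, $\mathbb G_n$ has drift $\mu\sigma_n^{*2}+o(1)$ and variance $\sigma_n^{*2}+o(1)$. The denominator is common to the statistic and the critical value. So the power is $\Phi(\mu\sigma_n^*+\Phi^{-1}(\alpha))+o(1)$.

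(iii) The critical value is bounded, with probability tending to one, by a constant that does not depend on $\mu$. The asymptotic variance of each $T_N(t)$ is at most one. So it suffices to find a direction with drift at least $c\mu$. If $m^*$ is among the directions, use $m^*$.

For the omnibus family, differentiating in $t$ at zero shows that its uniformly closed span contains all symmetric polynomials in $(\Xi_1,\Xi_2)$. The map $Z_i\mapsto\Xi_i$ is a homeomorphism. So, by Stone–Weierstrass, $m^*$ is within any given $\epsilon$ of a finite combination $\sum_lb_lm_{t_l}$. For small $\epsilon$,
$$\sum_lb_l\,N^{-1}\sum\omega_{ij}m_{ij}(t_l)r^*_{ij}\ge\sigma_n^{*2}-C\epsilon\sigma_n^*\ge c .$$
Hence one of the finitely many directions $\pm m_{t_l}$ has drift at least $c\mu$.

(iv) Suppose that $F'(z)g(c,d)\in\mathcal S$. On almost every cell we would have
$$g(c,d_0+a-b)=h(v+a+b)+f(a)+\tilde f(b)$$
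for constants $d_0$ and $v$. The operator $(\partial_a-\partial_b)\partial_a\partial_b$ annihilates the right side. So $\partial_d^2g$ would be constant on an interval. But $\partial_d^2g$ is twice a normal density, which is a contradiction.

This argument works for every $F$. So, under T3(a), the closed space $\mathcal S$ omits a continuous symmetric kernel. By the density argument in (iii), it must also omit a member of the omnibus family. ∎

### Proof of Theorem 5

We show that the second event in (6) has probability tending to one. The degree $K$ plays no role, so we take $\Lambda=\log n$. Since $\Psi_2\ge c$ on the support, T3(a) implies that Lemma 3(c) applies to $p_{12}=\Psi(u_{12},u_{21})$.

**Step 1: Transformations that make $p$ additive.** Let $h\in\mathcal H$. On almost every cell,
$$h(p(a,b))=f(x,a)+f(x',b)+\text{const}\qquad\text{almost everywhere.}$$
Integrate against a smooth compactly supported function of $b$, and change variables from $b$ to $p$. This shows that $f(x,\cdot)$ has a smooth version. The same holds for $f(x',\cdot)$, and hence for $h$ on the image of the cell. Differentiating gives
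$$h'(p)\Psi_1=\partial_af(x,a),\qquad h'(p)\Psi_2=\partial_bf(x',b). \tag{23}$$
Wherever $h'(p)\ne0$, the function $\log(\Psi_1/\Psi_2)$ is therefore locally additive, and $\mathcal C=0$.

Under the hypothesis of (i), choose a cell on which (23) holds for a basis of $\mathcal H$, and a subrectangle on which $\mathcal C\ne0$. Let $I$ be the image of this subrectangle under $p$. Then:

$(\ast)$ *every $h\in\mathcal H$ is constant on an interval $I$ with $\mathbb P(p_{12}\in I)>0$.*

**Step 2: Separation from the null.** Extend $\hat H$ linearly from $[\min\hat p,\max\hat p]$ to $[0,1]$. Its slope lies in $[1/L,CL]$. The law of $p_{12}$ has no atoms, so $(\ast)$ gives $\mathrm{dist}(\hat H,\mathcal H)\ge c/L$. By Lemma 3(c),
$$\|\mathcal D(\hat H(p)-V'\hat\gamma)\|\ge c/L .$$
As in Step 3 of the proof of Theorem 3, we may take $|\hat H|$, $|\hat\gamma|$ and $|\hat a_i|$ to be at most $CL$. Approximate $\hat H$ by a step function on $\lceil n^{1/10}\rceil$ equal intervals, and apply Lemma 3(b) to the indicators of these intervals and to $V$. The total error is $\prec n^{-1/10}$. Therefore
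$$N^{-1}\sum(\hat H(p_{ij})-\hat z_{ij})^2\ge c/L^2,\qquad\text{and so}\qquad\|E\|_F^2\ge cn^2/L^4,$$
where $E$ is the matrix $p-\hat p$, including its diagonal.

**Step 3: From the Frobenius norm to the operator norm.** The entry $E_{ij}$ is a $\Lambda^C$-Lipschitz function of $(X_i,A_i,\hat a_i)$ and $(X_j,A_j,\hat a_j)$. Group the individuals by placing these vectors in small cubes. This gives a block-constant matrix $\tilde E$ of rank at most $\Lambda^C$, with entries bounded by one and within $cL^{-4}/2$ of those of $E$. Here $c$ is the constant from Step 2. Then
$$\frac{cn^2}{2L^4}\le\mathrm{tr}(E\tilde E)\le\|E\|\sqrt{\mathrm{rank}\,\tilde E}\;\|\tilde E\|_F\le\Lambda^Cn\|E\| .$$
So $\|E\|\ge n\Lambda^{-C}$. The diagonal has norm at most one, and $\|Y-p\|\prec\sqrt n$. This proves (i), and it proves consistency whenever $(\ast)$ holds.

**Step 4: Normal errors.** Now
$$\Psi(u,v)=\Phi_2^{\rho^*}\Big(\frac{u+\tau v}{s},\frac{\tau u+v}{s}\Big),\qquad s^2=1+\tau^2+2\tau\rho,\qquad\rho^*=\frac{2\tau+\rho(1+\tau^2)}{s^2}\in(-1,1).$$
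This function is analytic. So (i) applies unless $\mathcal C$ vanishes on all of $\mathbb R^2$. In that case, symmetry gives $\log(\Psi_1/\Psi_2)=f(u)-f(v)$ for some function $f$. We use the notation of the proof of Proposition 1, with correlation $\rho^*$.

*Case 1: $\tau>0$.* We have $\Psi_1/\Psi_2=(R+\tau)/(\tau R+1)$. Let $u\to\infty$ with $v$ fixed. Then $x_1\to\infty$ and $x_1-x_2\to\infty$, so $\log R=-\int_{x_2}^{x_1}\chi\to-\infty$. Thus $\Psi_1/\Psi_2\to\tau$ for every $v$. This would force $f$ to be constant and $\tau=1$. So (i) applies.

*Case 2: $\tau=0$ and $\rho\ne0$.* Differentiating (8) gives $\mathcal C=\rho[\lambda'(x_1)-\lambda'(x_2)]/\sigma^2$. This is nonzero off the diagonal, so (i) applies.

*Case 3: $\tau=\rho=0$.* Write $v(x,x')=w(x,x')'\beta$. For $h\in\mathcal H$, (23) reads
$$p\,h'(p)\,\lambda(a+v(x,x'))=\partial_af(x,a),\qquad p\,h'(p)\,\lambda(b+v(x',x))=\partial_bf(x',b).$$
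So $p\,h'(p)$ depends only on $a$, and also only on $b$. It is therefore a constant $s(x,x')$ on each cell. This constant vanishes exactly when $f(x,\cdot)$ is constant, and exactly when $f(x',\cdot)$ is constant. Hence it is either zero for almost all cells or nonzero for almost all cells.

Suppose that it is nonzero. Then $\partial_a\log|\partial_af(x,a)|=-\chi(a+v(x,x'))$. Since $\chi$ is strictly increasing, $v(x,x')$ does not depend on $x'$. By continuity, $v(x,x')=v(x,x)=0$.

Thus, unless $W_{12}'\beta=0$ almost surely, every $h\in\mathcal H$ is constant on the image of almost every cell. So $(\ast)$ holds, and the test is consistent.

Finally, let $\tau=\rho=0$ and $W_{12}'\beta=0$. For $h=\Phi^{-1}$, the function $p\,h'(p)=1/\lambda(\Phi^{-1}(p))$ is not constant on any interval. So $\Phi^{-1}\notin\mathcal H$, and $\mathrm{dist}(\Phi^{-1}(p_{12}),\mathcal A)>0$. In the probit version, Steps 2 and 3 then apply with $\Phi^{-1}$ itself in place of the extended $\hat H$.

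In the semiparametric version,
$$p_{ij}=\exp\{\log\Phi(A_i)+\log\Phi(A_j)\}.$$
This is (1) with fixed effects $\log\Phi(A_i)$ and $F(z)=\min\{e^z,1\}$. The network therefore has exactly the distribution of a TU network. ∎
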